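\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\large\bf An equivalent-source approach for sharp bounds of the inf-sup constant\\
on star-shaped and Lipschitz graph domains
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
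\end{center}

\centerline{\rule{8cm}{.1pt}}
\vspace{0.3cm}

{\small {\bf Abstract:} We study how small the inf-sup constant $\beta(\Omega)$ of the divergence can be on a planar domain which is star-shaped with respect to the unit disc and lies in the concentric disc of radius $R$. For every $R$ above an absolute constant we prove the optimal inequality
$$\beta(\Omega)^2\ \ge\ \frac12-\frac{\sin 2a}{4a},\qquad \sin a=\frac1R .$$
Equality holds for the convex hull of the unit disc and one point of the outer circle. In particular, the bound $1/(2R)$ of Costabel and Dauge improves in this range to $1/(\sqrt3R)$, with the best possible constant, and the largest Friedrichs and Korn constants of the class are determined. An example shows that the inequality fails for some $R$ close to $1$. We also obtain the optimal bound for epigraphs with Lipschitz constant $L\ge1$, for all convex Lipschitz epigraphs, and for the cylinders over them. For a three-dimensional edge of any opening we exclude Cosserat eigenvalues below the essential spectrum of the cross-section, which answers a question of Costabel, Crouzeix, Dauge and Lafranche. The proofs start from the Kohn-Vogelius gap between a Neumann and a Dirichlet solution. Its norm is estimated by replacing a constant source with a source of small supremum norm that has the same Cauchy data.}

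\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a Lipschitz domain, either bounded or of infinite measure. The stability of the boundary value problem
\begin{align}\label{eq:div}
\dv u=p \mbox{~in~}\Omega\quad\mbox{and}\quad u=0\mbox{~on~}\partial\Omega
\end{align}
is governed by the {\it inf-sup constant}
\begin{align}\label{eq:beta}
\beta(\Omega):=\inf_{0\ne p\in L^2_\diamond(\Omega)}\ \sup_{0\ne w\in C_c^\infty(\Omega)^d}\frac{(p,\dv w)}{\|p\|\,\|\nabla w\|}.
\end{align}
Here $L^2_\diamond(\Omega)$ consists of the real square integrable functions, which are required to have mean value zero if $\Omega$ is bounded. The number $1/\beta(\Omega)$ is the least constant for which \eqref{eq:div} always has a solution with $\|\nabla u\|\le\|p\|/\beta(\Omega)$. It enters the stability and error estimates for the Stokes system, and in the plane it also determines the constants of Friedrichs and Korn.

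The usual geometric hypothesis in estimates of $\beta(\Omega)$ is star-shapedness with respect to a ball. For $R>1$ let $\mathcal S_R$ be the class of domains $\Omega\subset\{|z|<R\}\subset\mathbb C$ which are star-shaped with respect to every point of the open unit disc. By scale invariance, $R$ plays the role of the ratio of the two radii. The extremal problem of this paper reads as follows.
$$
\mbox{\it Given } R>1,\ \mbox{\it find }\quad \beta_*(R):=\inf_{\Omega\in\mathcal S_R}\beta(\Omega). \eqno(\mathcal{EP})
$$

Estimates for $(\mathcal{EP})$ have a long history. The integral formula of Bogovski\u{\i} \cite{Bog} gives $\beta_*(R)>0$, and its analysis by Dur\'an \cite{Dur} gives a lower bound of order $1/(R\log R)$. Following Friedrichs \cite{Fri}, Horgan and Payne \cite{HP} used conjugate harmonic functions instead. Costabel and Dauge \cite{CD} showed that the inequality stated in \cite{HP} fails for some star-shaped domains and proved a corrected version. An upper bound comes from the corner singularities, see \cite{Fri,Sto,CCDL}. With
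\begin{align}\label{eq:theta}
a:=\arcsin\frac1R\qquad\mbox{and}\qquad \theta=\theta(a):=\frac{\sin2a}{2a},
\end{align}
these two results say that
\begin{align}\label{eq:known}
\frac{1-\cos a}{2}\ \le\ \beta_*(R)^2\ \le\ \frac{1-\theta}{2}.
\end{align}
For large $R$ they locate $R\beta_*(R)$ between about $1/2$ and $1/\sqrt3$. We are not aware of any later improvement of \eqref{eq:known}.

Recent progress concerns individual domains and the opposite extremal problem. Liu obtained computer-assisted enclosures of $\beta$ for polygons \cite{Liu1} and rectangular polyhedra \cite{Liu2}, and the exact value for regular convex polygons \cite{Liu3}. The upper bound $\beta^2\le1/d$ for bounded domains is proved in \cite{GGS}, and balls are its only extremals \cite{Whe}.

The main result of the present paper is that the upper bound in \eqref{eq:known} is exact for large $R$. There is an absolute constant $R_0$ such that
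\begin{align}\label{eq:main}
\beta_*(R)^2=\frac{1-\theta}{2}\qquad\mbox{for all}\quad R\ge R_0 .
\end{align}
No convexity, smoothness or symmetry is assumed. Some restriction on $R$ is necessary, as we show by an example. We do not compute $R_0$, and $(\mathcal{EP})$ remains open for $R<R_0$.

Our approach resembles the treatment of an inverse source problem by Hinze, Hofmann and Quyen \cite{HHQ}. They measure the difference between the Neumann and the Dirichlet solution belonging to one source in the energy norm of Kohn and Vogelius \cite{KV}. This leads to a non-negative operator $\mathbf T=\mathbf{\tilde T}^*\mathbf{\tilde T}$, where $\mathbf{\tilde T}$ takes values in the orthogonal complement of $H^1_0$. The sources which fit one set of Cauchy data form an affine space, and an element of smallest norm is selected from it. We use the first step to restate a known identity, and the second has an analogue here. For the div-curl energy the gap operator satisfies $\beta^2=1-\|\mathbf T\|$. Its factorization reduces the estimate of $\|\mathbf T\|$ to finding a source of small {\it supremum} norm for the Cauchy-Riemann operator which, up to a point mass, has the same Cauchy data as the source $1$.

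This reduction, carried out in Section~\ref{sec:gap}, recovers known tools. The relation between $\beta$ and conjugate harmonic functions is due to \cite{HP,CD} in the plane and to Velte \cite{Vel} in space. Estimates by multipliers go back to \cite{Fri,HP,Sha} and are also used in \cite{Liu2}. What is new is the construction of optimal sources for whole classes of domains. Like the formula in \cite{Bog}, it averages over a fan of rays. The weights are chosen so that the slope of the boundary enters only through one function with values in $[-1,1]$, and the worst case can then be computed exactly.

In Section~\ref{sec:graph} we apply this construction to the epigraph $\Omega$ of a function with Lipschitz constant $\cot a$. We prove $\beta^2\ge(1-\theta)/2$ for $\Omega$ and for $\Omega\times\R$, provided that $a\le\pi/4$ or $\Omega$ is convex. There we also answer the question of \cite[Remark 4.2]{CCDL}, whether the edge symbol of the Cosserat operator can have eigenvalues below the essential spectrum of the transversal problem. It cannot. Section~\ref{sec:limit} contains an integral inequality which describes the limit $R\to\infty$, and Section~\ref{sec:star} contains the proof of \eqref{eq:main}. Consequences and examples follow in Section~\ref{sec:ex}.

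We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the real inner product and the norm of $L^2$. The plane is identified with $\mathbb C$, and $2\partial=\partial_1-i\partial_2$, $2\dbar=\partial_1+i\partial_2$. Integrals with respect to $b$ extend over $(-1,1)$.

\section{The gap operator and equivalent sources}\label{sec:gap}

We work with the energy product
$$[u,w]:=(\dv u,\dv w)+(\curl u,\curl w).$$
It agrees with $(\nabla u,\nabla w)$ on the completion $V$ of $C_c^\infty(\Omega)^d$ in the norm $\|\nabla\cdot\|$. For $p\in L^2_\diamond(\Omega)$ the {\it Dirichlet solution} $\mathcal Dp\in V$ is defined by
\begin{align}\label{eq:var}
[\mathcal Dp,w]=(p,\dv w)\quad\mbox{for all}\quad w\in V .
\end{align}
A {\it Neumann solution} $\mathcal Np$ is a field with $\dv\mathcal Np=p$ and $\curl\mathcal Np=0$. It satisfies the same identity without any boundary condition on $w$. We put
$$\mathbf{\tilde T}p:=(\dv,\curl)(\mathcal Np-\mathcal Dp)=(p-\dv\mathcal Dp,\,-\curl\mathcal Dp)\qquad\mbox{and}\qquad \mathbf T:=\mathbf{\tilde T}^*\mathbf{\tilde T}.$$
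The Kohn-Vogelius functional is then $\mathcal J(p):=[\mathcal Np-\mathcal Dp,\mathcal Np-\mathcal Dp]=\|\mathbf{\tilde T}p\|^2$. For $d=2$ let $\mathcal A_\diamond$ be the space of holomorphic functions whose real and imaginary parts belong to $L^2_\diamond(\Omega)$.

\begin{lemma}\label{lem:gap}
Let $p\in L^2_\diamond(\Omega)$ and write $\mathbf{\tilde T}p=(p_1,q)$.

(i) We have $\mathcal J(p)=\|p\|^2-\|\nabla\mathcal Dp\|^2=(p,p_1)$ and $\beta(\Omega)^2=1-\|\mathbf T\|$.

(ii) If $d=2$, then $p_1+iq\in\mathcal A_\diamond$ and
\begin{align}\label{eq:kappa}
\beta(\Omega)^2=\frac{1-\kappa(\Omega)}2,\qquad\mbox{where}\quad\kappa(\Omega):=\sup_{0\neq f\in\mathcal A_\diamond}\frac{\big|\int_\Omega f^2\big|}{\|f\|^2}.
\end{align}

(iii) If $d=3$, then $f:=p_1+iq_3$ and $h:=-q_2+iq_1$ are smooth and satisfy
\begin{align}\label{eq:cons}
\dbar(f^2)-\partial(h^2)=\partial_3(fh).
\end{align}
\end{lemma}

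\begin{proof}
(i) Take $w=\mathcal Dp$ in \eqref{eq:var}, and note that the supremum in \eqref{eq:beta} equals $\|\nabla\mathcal Dp\|/\|p\|$.

(ii) By \eqref{eq:var} we have $(p_1,\dv w)+(q,\curl w)=0$ for all $w\in V$. These are the Cauchy-Riemann equations for $p_1+iq$. On a bounded domain both functions have mean value zero. The same equations show that $p-(p_1+iq)=(\dv+i\curl)\mathcal Dp$ is orthogonal to $\mathcal A_\diamond$. Thus $\mathbf{\tilde T}p$ is the orthogonal projection of $p$ onto $\mathcal A_\diamond$, and $\mathbf{\tilde T}^*f=\re f$ for $f\in\mathcal A_\diamond$. Since $2\|\re f\|^2=\|f\|^2+\re\int_\Omega f^2$, and since $f$ may be multiplied by unimodular constants, we get $\|\mathbf T\|=\|\mathbf{\tilde T}^*\|^2=(1+\kappa)/2$.

(iii) Now \eqref{eq:var} gives $\nabla p_1=\curl q$, and $\dv q=0$ by definition. So $p_1$ and $q$ are harmonic, and the four equations read $2\dbar f=\partial_3h$ and $2\partial h=-\partial_3f$. This implies \eqref{eq:cons}.
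\end{proof}

If $v$ vanishes on $\partial\Omega$, then $\bar z$ and $\bar z-v$ have the same Cauchy data for the operator $\dbar$. Hence the sources $1$ and $1-\dbar v$ act in the same way on holomorphic functions. The next lemma exploits this freedom.

\begin{lemma}\label{lem:source}
Let $\Omega\subset\mathbb C$ and $0\le\theta<1$. Assume that $v$ vanishes on $\partial\Omega$ and that $|1-\dbar v|\le\theta$ a.e.\ in $\Omega$.

(i) If $\Omega\in\mathcal S_R$ and $v+c/z$ is Lipschitz on $\overline\Omega$ for some $c\ge0$, then $\beta(\Omega)^2\ge(1-\theta)/2$.

(ii) If $\Omega$ is the epigraph of a Lipschitz function, $v$ is Lipschitz on $\overline\Omega$ and $|\partial v|\le1+\theta$ a.e., then both $\beta(\Omega)^2$ and $\beta(\Omega\times\R)^2$ are at least $(1-\theta)/2$.
\end{lemma}

\begin{proof}
Let $\mu$ be the bounded function $1-\dbar v$.

(i) Since $\dbar(1/z)=\pi\delta_0$, Green's formula yields
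\begin{align}\label{eq:equiv}
\int_\Omega f^2=\int_\Omega\mu f^2+\pi c\,f(0)^2
\end{align}
for $f$ holomorphic near $\overline\Omega$. The dilations $f(\lambda z)$, $\lambda\uparrow1$, extend this to all holomorphic $f\in L^2(\Omega)$. Given $f\in\mathcal A_\diamond$, we apply \eqref{eq:equiv} to $f-s$ with $s:=\re f(0)$. The last term is then non-positive, so that
$$\re\int_\Omega f^2+s^2|\Omega|\le\theta\big(\|f\|^2+s^2|\Omega|\big).$$
Therefore $\kappa(\Omega)\le\theta$, and \eqref{eq:kappa} applies.

(ii) We treat $\Omega\times\R$. The planar case is the same with $h=0$. Let $f,h$ be as in Lemma~\ref{lem:gap}(iii). Their translates in the direction of the epigraph are smooth up to the boundary, satisfy \eqref{eq:cons}, and converge to $f,h$ in $L^2$. We test \eqref{eq:cons} for these translates with $v\,\chi(\cdot/n)$, where $\chi\in C_c^\infty(\R^3)$ equals $1$ near the origin. Since $v$ grows at most linearly, the functions $v\,\nabla(\chi(\cdot/n))$ are uniformly bounded and tend to zero pointwise. Passing to both limits we obtain
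$$\int f^2=\int\mu f^2+\int(\partial v)\,h^2 .$$
Taking real parts gives $\|p_1\|^2-\|q_3\|^2\le\theta\|f\|^2+(1+\theta)\|h\|^2$, that is, $2\|p_1\|^2\le(1+\theta)\mathcal J(p)$. Together with $\mathcal J(p)\le\|p\|\,\|p_1\|$ this yields $\|\mathbf T\|\le(1+\theta)/2$.
\end{proof}

For completeness we include the known upper bounds (cf.\ \cite{Fri,Sto,CCDL}) in the form needed below. We write $\Sigma_\omega:=\{z\neq0 : |\arg z|<\omega/2\}$ for $0<\omega<2\pi$.

\begin{lemma}\label{lem:corner}
(i) We have $\beta(\Sigma_\omega\times\R)^2\le\beta(\Sigma_\omega)^2\le\frac12-\frac{|\sin\omega|}{2\omega}$.

(ii) If $\Omega\in\mathcal S_R$ coincides near a point of the circle $|z|=R$ with a sector of opening $\omega$ having its vertex at this point, then $\beta(\Omega)^2\le\frac12-\frac{\sin\omega}{2\omega}$.
\end{lemma}

\begin{proof}
In (i) take $f=z^{\delta-1}/(1+z)$. In (ii) rotate the vertex to $R$ and take $f=(R-z)^{\delta-1}$ minus its mean value, which stays bounded as $\delta\downarrow0$. In both cases $2\delta|\int f^2|\to|\sin\omega|$ and $2\delta\|f\|^2\to\omega$, so that \eqref{eq:kappa} gives the planar bounds.

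For the cylinder we insert $p(z)\chi(x_3/n)$ in \eqref{eq:beta}, where $p\in C_c^\infty(\Sigma_\omega)$ and $\chi\in C_c^\infty(\R)$. The components $w_1,w_2$ contribute at most $\|\nabla\mathcal Dp\|/\|p\|$ to the quotient. The contribution of $w_3$ is $O(1/n)$, by an integration by parts in $x_3$ and Poincar\'e's inequality on a bounded part of $\Sigma_\omega$.
\end{proof}

\section{Optimal bounds for Lipschitz graphs and for edges}\label{sec:graph}

In this section $a\in(0,\pi/2)$ is arbitrary, $\theta=\theta(a)$ and $\tau:=\tan a$. We begin with two auxiliary results. The first one describes where a ray issued from $(\xi,y)$ meets a Lipschitz graph.

\begin{lemma}\label{lem:ray}
Let $g:\R\to\R$ be $1$-Lipschitz and $|b|<1$. The equation
\begin{align}\label{eq:hit}
x=g\big(\xi-b(y-x)\big)
\end{align}
has a unique solution $x=x_b(\xi,y)$, and $y-x_b$ has the same sign as $y-g(\xi)$. The function $x_b$ is Lipschitz, and almost everywhere
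\begin{align}\label{eq:eps}
(1-b^2)\,\partial_\xi x_b=b+\eps,\qquad\partial_yx_b=-b\,\partial_\xi x_b,\qquad\mbox{where}\quad\eps=\eps(b;\xi,y)\in[-1,1].
\end{align}
If $g$ is convex and $y>g(\xi)$, then $\eps$ is non-increasing in $b$.
\end{lemma}

\begin{proof}
The function $x\mapsto x-g(\xi-b(y-x))$ has slope at least $1-|b|$ and takes the value $y-g(\xi)$ at $x=y$. This proves the first assertion. The solution depends only on $\xi-by$. Its difference quotients with respect to this variable have the form $m/(1-bm)$, where $m\in[-1,1]$ is a difference quotient of $g$. Hence \eqref{eq:eps} holds with
$$\eps=\frac{m-b}{1-bm},\qquad m=g'(\xi_b),\qquad\xi_b:=\xi-b(y-x_b).$$
This expression is non-decreasing in $m$ and non-increasing in $b$. If $y>g(\xi)$, the identity $\xi_b+b(y-g(\xi_b))=\xi$ shows that $\xi_b$ decreases with $b$. The last assertion follows.
\end{proof}

The functions $(1-b^2)x_b$ are Lipschitz uniformly in $b$. By Fubini's theorem, the integrals over $b$ formed from them below may therefore be differentiated under the integral sign at almost every point.

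\begin{lemma}\label{lem:lens}
For a measurable $\eps:(-a,a)\to[-1,1]$ let
$$\zeta(\eps):=\cos2a-i\int_{-a}^a\eps(t)e^{-2it}dt .$$

(i) If $a\le\pi/4$, or if $\eps$ is non-increasing, then $|\zeta(\eps)|\le1$.

(ii) There holds the identity
\begin{align}\label{eq:double}
1-|\zeta(\eps)|^2=2\iint_{-a<t<t'<a}\cos\big(2(t'-t)\big)\big(1-\eps(t)\big)\big(1+\eps(t')\big)\,dt\,dt' .
\end{align}
\end{lemma}

\begin{proof}
(i) For $|s|\le a$ put $\eps_s(t):=\sgn(s-t)$. Then $\zeta(\eps_s)=e^{-2is}$ and $\zeta(-\eps_s)=2\cos2a-e^{-2is}$. A non-increasing $\eps$ is an average of the functions $\eps_s$, which settles the second case.

Let $a\le\pi/4$. A real linear functional of $\zeta(\eps)$ is maximized by a function $\eps(t)=\sgn\sin(2t+c)$ with $c\in\R$. Such a function changes sign at most once in $(-a,a)$, so it equals $\pm\eps_s$ for some $s$. It remains to note that
$$|\zeta(-\eps_s)|^2=1-4\cos2a\,(\cos2s-\cos2a)\le1 .$$

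(ii) On expanding, both sides become
$$\sin^22a+2\cos2a\int_{-a}^a\eps(t)\sin2t\,dt-\int_{-a}^a\int_{-a}^a\eps(t)\eps(t')\cos\big(2(t'-t)\big)\,dt\,dt'.$$
\end{proof}

\begin{theorem}\label{thm:graph}
Let $\Omega\subset\R^2$ be the epigraph of a function with Lipschitz constant at most $L=\cot a$. Assume that $L\ge1$ or that $\Omega$ is convex. Then
$$\min\big\{\beta(\Omega)^2,\ \beta(\Omega\times\R)^2\big\}\ \ge\ \frac12-\frac{\sin2a}{4a}.$$
For the sector $\Sigma_{2a}$ both constants equal the right-hand side.
\end{theorem}

\begin{proof}
After a rigid motion we can write $z=-y+i\tau\xi$ and $\Omega=\{y>g(\xi)\}$, where $g$ is $1$-Lipschitz. Then $2\dbar=-\partial_y+i\tau^{-1}\partial_\xi$ and $2\partial=-\partial_y-i\tau^{-1}\partial_\xi$. We link $b\in(-1,1)$ with $t\in(-a,a)$ by $\tan t=b\tau$, and define
\begin{align}\label{eq:Lambda}
\Lambda_a(b):=\frac{1-ib\tau}{(1+b^2\tau^2)^2}=e^{-it}\cos^3t,\qquad v:=-2\theta\tau^2\int(1-b^2)\Lambda_a(b)\,(y-x_b)\,db .
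\end{align}
By Lemma~\ref{lem:ray} the function $v$ is Lipschitz and vanishes on $\partial\Omega$. We use \eqref{eq:eps}, the relation $\tau\,db=dt/\cos^2t$, and
$$\int_{-a}^a\cos^2t\,dt=a(1+\theta),\qquad\int_{-a}^a\sin^2t\,dt=a(1-\theta),\qquad a\theta=\sin a\cos a .$$
Regarding $\eps$ as a function of $t$, we get
\begin{align}\label{eq:flat}
\dbar v&=\theta\tau\int\Lambda_a(b)\big[(1-b^2)\tau+(b+\eps)(i+b\tau)\big]\,db\notag\\
&=\theta\int_{-a}^ae^{-it}\big[\tau\cos t+i\tau^{-1}\sin t+i\eps e^{-it}\big]\,dt\ =\ 1-\theta\,\zeta(\eps).
\end{align}
In the same way,
$$\partial v=\theta\int_{-a}^ae^{-it}\big[\tau\cos t-i\tau^{-1}\sin t-i\eps e^{it}\big]\,dt=\theta-\cos2a-i\theta\int_{-a}^a\eps\,dt .$$
Lemmas~\ref{lem:ray} and \ref{lem:lens}(i) give $|1-\dbar v|\le\theta$. Moreover, $|\partial v|^2\le(\theta-\cos2a)^2+\sin^22a\le(1+\theta)^2$. The assertions now follow from Lemmas~\ref{lem:source}(ii) and \ref{lem:corner}(i).
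\end{proof}

We turn to edges. The Cosserat operator is $\sigma\Delta-\nabla\dv$. A number $\sigma$ is an eigenvalue of its {\it edge symbol} if, for some real $k\ne0$, this operator annihilates a field $u(z)e^{ikx_3}$ with $0\neq u\in H^1_0(\Sigma_\omega;\mathbb C^3)$. As pointed out in \cite[Remark 4.2]{CCDL}, a positive eigenvalue below the essential spectrum of the planar problem would lower the known upper bound for $\beta$ on domains with such an edge. Whether this happens was left open there.

\begin{theorem}\label{thm:edge}
For every $\omega\in(0,2\pi)$ we have
$$\beta(\Sigma_\omega\times\R)^2=\beta(\Sigma_\omega)^2=\frac12-\frac{|\sin\omega|}{2\omega},$$
and the edge symbol has no positive eigenvalue below this number.
\end{theorem}

\begin{proof}
Put $s:=\omega^{-1}\sin\omega$ and $v:=\bar z-z(\cos\omega-2is\arg z)$. This function is Lipschitz on the epigraph $\Sigma_\omega$ and vanishes on its boundary. Furthermore,
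$$1-\dbar v=s\,z/\bar z\qquad\mbox{and}\qquad\partial v=s-\cos\omega+2is\arg z .$$
Hence $|1-\dbar v|=|s|$ and $|\partial v|^2\le(s-\cos\omega)^2+\sin^2\omega\le(1+|s|)^2$. Lemmas~\ref{lem:source}(ii) and \ref{lem:corner}(i) give the two equalities.

Let $\sigma>0$ be an eigenvalue, with $u$ and $k$ as above. By Plancherel's theorem, $\int_1^2u(\lambda z)e^{i\lambda kx_3}d\lambda$ is a non-zero element of $H^1_0(\Sigma_\omega\times\R;\mathbb C^3)$. Its real or its imaginary part is a field $w\ne0$ with $\sigma\Delta w=\nabla\dv w$. For $p:=\dv w$ this means $\mathcal Dp=\sigma w$. Therefore $p\ne0$ and $\|\nabla\mathcal Dp\|^2=\sigma\|p\|^2$, which implies $\sigma\ge\beta(\Sigma_\omega\times\R)^2$.
\end{proof}

\section{An integral inequality for the limit of large radius ratio}\label{sec:limit}

On a star-shaped domain the weight $y-x_b$ in \eqref{eq:Lambda} has to be modified away from the outer circle. We now introduce the modified weights and prove the inequality which they satisfy. For $1\le x\le y\le8/5$ let
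\begin{align}\label{eq:GE}
G(x,y):=\frac{11}{12}\Big(1-\frac{x^2}{y^2}\Big)+\frac{y-x}6,\qquad E(x,y):=\frac{11}{12}(1+x^2)+\frac{y^4}6
\end{align}
and
\begin{align}\label{eq:BZ}
B:=-\frac{y^2}2G_x=\frac{11}{12}x+\frac{y^2}{12},\qquad Z:=\frac{y^3}2G_y=\frac{11}{12}x^2+\frac{y^3}{12}.
\end{align}
Given $y\in[1,8/5]$ and measurable functions $x:(-1,1)\to[1,y]$ and $\eps:(-1,1)\to[-1,1]$, we set
\begin{align}\label{eq:PQ}
P:=\int\big[(1-b^2)Z+b(b+\eps)E\big]\,db,\qquad Q:=\int(b+\eps)B\,db,\qquad\mathcal E:=P-\frac12Q^2 .
\end{align}
The subscript $0$ refers to the same $\eps$ with $x\equiv y=1$. Thus $P_0=\frac83+2\int b\eps\,db$ and $Q_0=\int\eps\,db$. Expanding the double integral below, one finds
\begin{align}\label{eq:E0}
\mathcal E_0=\frac23+I(\eps),\qquad\mbox{where}\quad I(\eps):=\iint_{-1<b<b'<1}\big(1-\eps(b)\big)\big(1+\eps(b')\big)\,db\,db'\ge0 .
\end{align}

\begin{proposition}\label{prop:limit}
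For all $y$, $x$ and $\eps$ as above we have $\displaystyle\mathcal E\ge\frac23+\frac{y-1}{18}$.
\end{proposition}

\begin{proof}
We decompose $(P,Q)=\frac{11}{12}(P_1,Q_1)+\frac1{12}(P_2,Q_2)$ with
\begin{align*}
P_1&:=\int\big[(1+b\eps)x^2+b(b+\eps)\big]\,db,&Q_1&:=\int(b+\eps)x\,db,\\
P_2&:=\frac43y^3+y^4\Big(P_0-\frac43\Big),&Q_2&:=y^2Q_0 .
\end{align*}
Since $P-Q^2/2$ is concave in $(P,Q)$, it suffices to show that
\begin{align}\label{eq:two}
P_1-\frac12Q_1^2\ge\frac23\qquad\mbox{and}\qquad P_2-\frac12Q_2^2\ge\frac23+\frac23(y-1).
\end{align}
By \eqref{eq:E0} we have
$$P_2-\frac12Q_2^2\ge\frac23y^3(2-y)=\frac23+\frac23(y-1)\big(1+y(1+y-y^2)\big).$$
As $1+y-y^2\ge0$ on $[1,8/5]$, this is the second inequality in \eqref{eq:two}.

For the first one we put $m_\pm:=\frac12(1\pm b)(1\pm\eps)$ and $\eta:=Q_1/2$. Then $m_\pm\ge0$ and
$$\int m_\pm\,db\le2,\qquad m_++m_-=1+b\eps,\qquad m_+-m_-=b+\eps .$$
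For $x\ge1$ we have $x^2\mp2\eta x\ge1\mp2\eta-(\pm\eta-1)_+^2$. Consequently,
\begin{align*}
P_1-\frac12Q_1^2&=\int\big[m_+(x^2-2\eta x)+m_-(x^2+2\eta x)+b(b+\eps)\big]\,db+2\eta^2\\
&\ge P_0-2\eta Q_0+2\eta^2-2(|\eta|-1)_+^2=:\psi(\eta).
\end{align*}
For $|\eta|\ge1$ we have $\psi(\eta)=P_0-2\eta Q_0+4|\eta|-2$, and $|Q_0|\le2$. So $\psi$ attains its minimum over $\R$ in $[-1,1]$. On that interval $\psi(\eta)\ge P_0-Q_0^2/2\ge2/3$ by \eqref{eq:E0}. This proves \eqref{eq:two}.
\end{proof}

\section{The optimal bound for star-shaped domains}\label{sec:star}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $R_0$ with the following property. If $R\ge R_0$ and $a=\arcsin(1/R)$, then
\begin{align}\label{eq:sharp}
\beta(\Omega)^2\ge\frac12-\frac{\sin2a}{4a}\qquad\mbox{for all}\quad\Omega\in\mathcal S_R .
\end{align}
Equality holds for the interior of the convex hull of the unit disc and the point $R$.
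\end{theorem}

\begin{remark}
The elementary inequality $\sin s\le s(2+\cos s)/3$ for $s\ge0$ shows that the right-hand side of \eqref{eq:sharp} is at least $\frac13\sin^2a$. The two quantities are asymptotically equal as $a\to0$. Therefore
$$\beta_*(R)\ge\frac1{\sqrt3\,R}\quad\mbox{for}\quad R\ge R_0\qquad\mbox{and}\qquad\lim_{R\to\infty}R\,\beta_*(R)=\frac1{\sqrt3}.$$
\end{remark}

\begin{remark}
Although \eqref{eq:sharp} is exact, its proof uses an expansion in $a$. This is possible because the source constructed below reduces to \eqref{eq:flat} on the outer circle. The error of the expansion is then proportional to the distance from that circle, and so is the gain in Proposition~\ref{prop:limit}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The convex hull in the statement belongs to $\mathcal S_R$ and has a corner of opening $2a$ at $R$. By Lemma~\ref{lem:corner}(ii) it is therefore enough to prove \eqref{eq:sharp}. We assume $a\le\pi/8$. Below, $M$ denotes a generic absolute constant. The constants in the $O$-terms and all smallness conditions on $a$ are absolute as well.

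\smallskip
{\it Step 1: Coordinates.} We write $z=re^{i\varphi}$ and $\Omega=\{r<1/\sin A(\varphi)\}$ with $a\le A\le\pi/2$. The domain contains the convex hull of the unit disc and any one of its points. This gives $A(\varphi)\le A(\varphi')+|\varphi-\varphi'|$, so that $A$ is $1$-Lipschitz. Outside the unit disc we use the variables $(\xi,y)$ defined by
$$\varphi=a\xi,\qquad 1/r=\sin(ay),\qquad 0<ay\le\pi/2 .$$
There $\Omega$ is described by $y>g(\xi)$, where $g(\xi):=A(a\xi)/a\ge1$ is periodic and $1$-Lipschitz. Let $x_b$ and $\eps$ be given by Lemma~\ref{lem:ray}. On $\overline\Omega$ we have $1\le x_b\le y$.

We look for $v$ in the form $v=-\Phi/z$. For $z\ne0$ the function $W:=\dbar v$ is then
\begin{align}\label{eq:W}
W=-\frac{1}{2r^2}\big(r\Phi_r+i\Phi_\varphi\big)=\frac{\sin^2(ay)}{2a}\big(\tan(ay)\,\Phi_y-i\Phi_\xi\big),
\end{align}
where the last expression applies for $r>1$. The required bound $|1-W|\le\theta$ is equivalent to
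\begin{align}\label{eq:F}
F(W):=\re W-\frac12|W|^2\ \ge\ F_*:=\frac{1-\theta^2}2=\frac23a^2+O(a^4).
\end{align}

\smallskip
{\it Step 2: The outer zone.} With the functions \eqref{eq:GE}--\eqref{eq:BZ} we put
$$H(x,y):=\frac2{y^2}\int_x^y\big[E(s,y)-(1+y)B(s,y)\big]\,ds\qquad\mbox{and}\qquad U:=G-iabH .$$
For $g(\xi)\le y\le8/5$ we define
$$\Phi_1(\xi,y):=\int(1-b^2)\Lambda_a(b)\,U\big(x_b(\xi,y),y\big)\,db .$$
This function vanishes on $\partial\Omega$, because $U(y,y)=0$. It is Lipschitz in $(\xi,y)$ with a constant at most $M$. By \eqref{eq:eps}, the corresponding function \eqref{eq:W} is $W_1=\int w\,db$, where
\begin{align}\label{eq:w}
w=\frac{\sin^2(ay)}{2a}\,\Lambda_a(b)\Big[(1-b^2)\tan(ay)\,U_y-(b+\eps)\big(i+b\tan(ay)\big)U_x\Big]
\end{align}
is evaluated at $x=x_b$.

The expression \eqref{eq:w} is a smooth function of $(a,b,\eps,x,y)$ on the compact set given by $0\le a\le\pi/8$, $|b|,|\eps|\le1$ and $1\le x\le y\le8/5$. We have $\Lambda_a=1-iab+O(a^2)$ and $(1+y)B-\frac{y^2}2H_x=E$. Taylor's formula in $a$ thus gives
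$$w=ia\,(b+\eps)B+a^2\big[(1-b^2)Z+b(b+\eps)E\big]+a^3w_3$$
with a smooth function $w_3$. In the notation \eqref{eq:PQ}, and with $S:=\int w_3\,db$, it follows that
\begin{align}\label{eq:exp}
W_1=iaQ+a^2P+a^3S\qquad\mbox{and}\qquad F(W_1)=a^2\mathcal E+a^3\,\Pi(a,P,Q,\re S,\im S),
\end{align}
where $\Pi$ is a fixed polynomial.

Let $W_0$ be the integral of \eqref{eq:w} with the same function $\eps$, but with $x\equiv y=1$. Since $1\le x_b\le y$, the bounded quantities $P,Q,S$ differ from their values for $W_0$ by at most $M(y-1)$. Hence \eqref{eq:exp} yields
\begin{align}\label{eq:diff}
|\mathcal E-\mathcal E_0|\le M(y-1)\qquad\mbox{and}\qquad F(W_1)-F(W_0)\ge a^2(\mathcal E-\mathcal E_0)-Ma^3(y-1).
\end{align}
At $x=y=1$ we have $E=2B$, so that $H_x=H_y=0$ and $U_y=-U_x=2$. As $a^{-1}\sin^2a=\theta\tau$, a comparison of \eqref{eq:w} with \eqref{eq:flat} shows that $W_0=1-\theta\zeta(\eps)$. We apply \eqref{eq:double} and use $dt/db=\tau\cos^2t\ge a\theta$. With $\gamma:=\theta^4\cos4a$ this gives
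\begin{align}\label{eq:W0}
F(W_0)-F_*=\frac{\theta^2}2\big(1-|\zeta(\eps)|^2\big)\ge\gamma a^2I(\eps)=\gamma a^2\Big(\mathcal E_0-\frac23\Big).
\end{align}
Here $0\le\gamma\le1$ and $1-\gamma\le Ma^2$. Adding \eqref{eq:diff} and \eqref{eq:W0} we arrive at
$$F(W_1)-F_*\ge a^2\Big[\gamma\Big(\mathcal E-\frac23\Big)+(1-\gamma)(\mathcal E-\mathcal E_0)-Ma(y-1)\Big].$$
By Proposition~\ref{prop:limit} and the first estimate in \eqref{eq:diff}, for small $a$ we conclude that
\begin{align}\label{eq:outer}
F(W_1)\ge F_*+\frac{a^2}{20}(y-1)\qquad\mbox{a.e.\ in}\quad\Omega\cap\{y\le8/5\}.
\end{align}

\smallskip
{\it Step 3: The inner zone.} Let $Y:=3/2$, $r_1:=1/\sin(aY)$ and $\hat A:=\max\{A,aY\}$. We put
$$\Theta(\xi):=\int(1-b^2)\Big[G(x,Y)-\frac{2iab}{Y^2}\int_x^YE(s,Y)\,ds\Big]_{x=\min\{x_b(\xi,Y),\,Y\}}db .$$
This function is Lipschitz and vanishes where $g(\xi)\ge Y$. On $\overline\Omega\cap\{r\le r_1\}$ we define
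$$\Phi_2:=\frac32\big(1-r^2\sin^2\hat A\big)+\frac{r^2}{r_1^2}\,\Theta .$$
The first term corresponds to the radial multiplier of \cite{HP,CD} for the truncated domain. The function $\Phi_2$ vanishes on $\partial\Omega\cap\{r\le r_1\}$. The associated function $W_2$ in \eqref{eq:W} does not depend on $r$, and we distinguish two cases.

Almost everywhere on $\{g\ge Y\}$ we have $\Theta=\Theta'=0$, and so $W_2=\frac32\sin\hat A\,(\sin\hat A+i\hat A'\cos\hat A)$. Since $|\hat A'|\le1$, it follows that
$$F(W_2)\ge\Big(\frac32-\frac98\Big)\sin^2\hat A\ge\frac38\sin^2(aY)=\frac{27}{32}a^2+O(a^4).$$

On $\{g<Y\}$ we have $\hat A=aY$, and \eqref{eq:eps} gives $\Theta'=-2Y^{-2}\int(b+\eps)(B-iabE)\,db$. Therefore
$$W_2=\sin^2(aY)\Big(\frac32-\Theta-\frac i{2a}\Theta'\Big)=iaQ+a^2\tilde P+O(a^3).$$
Here $P,Q$ are the quantities \eqref{eq:PQ} at $y=Y$, and
$$\tilde P-P=Y^2\int(1-b^2)\Big[\frac98-G-\frac Y2G_y\Big]\,db=\frac{Y^2}6\int(1-b^2)(x_b-1)\,db\ge0 .$$
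Proposition~\ref{prop:limit} yields $F(W_2)\ge\big(\frac23+\frac1{36}\big)a^2-Ma^3$. In view of \eqref{eq:F}, both cases give, for small $a$,
\begin{align}\label{eq:inner}
F(W_2)\ge F_*+\frac{a^2}{40}\qquad\mbox{a.e.\ in}\quad\Omega\cap\{r\le r_1\}.
\end{align}

\smallskip
{\it Step 4: Gluing.} Let $\chi=\chi(y)$ be a Lipschitz function with values in $[0,1]$, equal to $1$ for $y\le Y$ and to $0$ for $y\ge8/5$. We extend it by zero to the unit disc and set $\Phi:=\chi\Phi_1+(1-\chi)\Phi_2$. Then $v=-\Phi/z$ vanishes on $\partial\Omega$. Moreover, $v+3/(2z)$ is Lipschitz on $\overline\Omega$, because near the origin it is $\bar z$ times a Lipschitz function of $\varphi$.

Outside the overlap $Y\le y\le8/5$, the inequality \eqref{eq:F} follows from \eqref{eq:outer} and \eqref{eq:inner}. In the overlap we have
$$W=\widehat W+e,\qquad\widehat W:=\chi W_1+(1-\chi)W_2,\qquad e:=\frac{\sin^2(ay)\tan(ay)}{2a}\,\chi'\,(\Phi_1-\Phi_2).$$
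Since $F$ is concave, \eqref{eq:outer} and \eqref{eq:inner} imply $F(\widehat W)\ge F_*+a^2/40$. In particular, $|1-\widehat W|\le1$.

To estimate $e$ we fix $\xi$. At $y=\max\{g(\xi),Y\}$ the difference $\Phi_1-\Phi_2$ vanishes if $g(\xi)\ge Y$, and it is $O(a)$ otherwise. In the overlap it is Lipschitz in $y$ with a constant at most $M$. Thus there is an absolute constant $M_1$, independent of $\chi$, such that
$$|e|\le M_1a^2\,|\chi'(y)|\,(y-Y+a).$$
Since $\int_Y^{8/5}dy/(y-Y)=\infty$, we can fix $\chi$ so that $M_1(y-Y)|\chi'(y)|\le1/200$. For small $a$ we then have $|e|\le a^2/100$, and hence
$$F(W)\ge F(\widehat W)-|e|-\frac12|e|^2\ge F_* .$$
So $|1-\dbar v|\le\theta$ a.e.\ in $\Omega$. Lemma~\ref{lem:source}(i) with $c=3/2$ gives \eqref{eq:sharp}.
\end{proof}

\section{Friedrichs and Korn constants, and examples}\label{sec:ex}

For $\Omega\in\mathcal S_R$ the Friedrichs constant $\Gamma(\Omega)$ is the best constant in $\|\im f\|^2\le\Gamma\|\re f\|^2$ for $f\in\mathcal A_\diamond$. The Korn constant $K(\Omega)$ is the best constant in $\|\nabla u\|^2\le K\|\nabla^su\|^2$ for $u\in H^1(\Omega)^2$ with $\int_\Omega\curl u=0$, where $\nabla^s$ is the symmetric gradient.

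\begin{corollary}
For $R\ge R_0$ and $\theta$ as in \eqref{eq:theta} we have
$$\max_{\Omega\in\mathcal S_R}\Gamma(\Omega)=\frac{1+\theta}{1-\theta}\qquad\mbox{and}\qquad\max_{\Omega\in\mathcal S_R}K(\Omega)=\frac4{1-\theta}\le6R^2 .$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to check the relations $\Gamma=\beta^{-2}-1$ and $K=2+2\Gamma$ of Horgan and Payne \cite{HP}. The first one follows from \eqref{eq:kappa}, since $\Gamma=(1+\kappa)/(1-\kappa)$. We verify the second one because our domains need not be smooth.

Write $u=u_1+iu_2$ and $2\partial u=\dv u+i\curl u=:p+iq$. Then
$$2|\nabla^su|^2=p^2+|2\dbar u|^2\qquad\mbox{and}\qquad2|\nabla u|^2=2|\nabla^su|^2+q^2 .$$
Any $p+iq\in L^2$ has an orthogonal decomposition $f+2\partial u_0$ with $f$ holomorphic and $u_0\in H^1_0$. Since $\Omega$ is simply connected and Lipschitz, $f$ has a primitive $f_1\in H^1$. The solutions of $2\partial u=p+iq$ are $u=u_0+f_1/2+\overline{f_2}$ with $f_2$ holomorphic. As $\dbar u_0$ is orthogonal to $\overline{f_2'}$, the least value of $\|2\dbar u\|$ is $\|2\dbar u_0\|=\|2\partial u_0\|$. This is the distance from $p+iq$ to the holomorphic functions. Minimizing also over $p$, we obtain
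$$K-1=\sup_{0\ne q\in L^2_\diamond(\Omega),\ f\in\mathcal A_\diamond}\frac{\|q\|^2}{\frac12\|\re f\|^2+\|q-\im f\|^2}.$$
The bound $\|q\|\le\|q-\im f\|+\sqrt\Gamma\,\|\re f\|$ shows that the supremum is at most $1+2\Gamma$. This value is approached by $q=(1+\frac1{2\Gamma})\im f$ with $f$ almost extremal for $\Gamma$.
\end{proof}

We end with two examples. The first one shows that $(\mathcal{EP})$ has many minimizers, and the second one shows that Theorem~\ref{thm:main} needs a restriction on $R$.

\begin{example}
Let $R\ge R_0$, and let $\Omega$ be a finite union of rotations about the origin of the convex hull in Theorem~\ref{thm:main}. Then $\Omega\in\mathcal S_R$, and Lemma~\ref{lem:corner}(ii) shows that equality holds in \eqref{eq:sharp}. For odd $n$ and $R=1/\sin\frac\pi{2n}$, the union of $n$ equally spaced copies is the non-convex region enclosed by the outline of the regular star polygon $\{n/\frac{n-1}2\}$. For all large odd $n$ this region therefore has
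$$\beta^2=\frac12-\frac n{2\pi}\sin\frac\pi n .$$
\end{example}

\begin{example}
Let $h$ be the $2\pi$-periodic function with $h(s)=\frac\pi2-|s|$ on $[-\pi,\pi]$. For $L>0$ and $n=2m$ consider
$$\Omega_n:=\big\{re^{i\varphi} : r<\exp\big(Lh(n\varphi)/n\big)\big\}\qquad\mbox{and}\qquad f(z):=z^m+\tfrac12z^{5m}.$$
The outer normal $\nu$ satisfies $z\cdot\nu=|z|/\sqrt{1+L^2}$ a.e.\ on $\partial\Omega_n$. Hence a dilate of $\Omega_n$ belongs to $\mathcal S_{R_n}$, where $R_n\to\sqrt{1+L^2}$. The corresponding numbers \eqref{eq:theta} satisfy
$$\lim_{n\to\infty}\theta_n=\frac{2L}\pi+O(L^2)\qquad\mbox{as}\quad L\to0 .$$
The rotation by $2\pi/n$ preserves $\Omega_n$ and changes the sign of $f$, so that $f\in\mathcal A_\diamond$. For odd $k\geq1$ we have
$$\lim_{n\to\infty}\frac n{2\pi}\int_{\Omega_n}z^{kn}=\frac1{2\pi k}\int_{-\pi}^\pi e^{kLh(s)+iks}\,ds=\frac{2L}{\pi k^2}+O(L^2).$$
Similarly, $\frac n{2\pi}\|f\|^2$ tends to $1+\frac1{20}+O(L)$. Since $f^2=z^n+z^{3n}+\frac14z^{5n}$, we get
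$$\liminf_{n\to\infty}\kappa(\Omega_n)\ge\frac{2L}\pi\cdot\frac{1+\frac19+\frac1{100}}{1+\frac1{20}}+O(L^2).$$
The second factor exceeds $1$. For small $L$ and large $n$ we therefore have $\kappa(\Omega_n)>\theta_n$, and by \eqref{eq:kappa} the inequality \eqref{eq:sharp} fails. Thus \eqref{eq:main} is false for some values of $R$ arbitrarily close to $1$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{Bog} M. E. Bogovski\u{\i}, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, {\it Soviet Math. Dokl.} 20 (1979), 1094--1098.

\bibitem{CCDL} M. Costabel, M. Crouzeix, M. Dauge and Y. Lafranche, The inf-sup constant for the divergence on corner domains, {\it Numer. Methods Partial Differential Equations} 31 (2015), 439--458; arXiv:1402.3659.

\bibitem{CD} M. Costabel and M. Dauge, On the inequalities of Babu\v{s}ka--Aziz, Friedrichs and Horgan--Payne, {\it Arch. Ration. Mech. Anal.} 217 (2015), 873--898.

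\bibitem{Dur} R. G. Dur\'an, An elementary proof of the continuity from $L^2_0(\Omega)$ to $H^1_0(\Omega)^n$ of Bogovskii's right inverse of the divergence, {\it Rev. Un. Mat. Argentina} 53 (2012), 59--78.

\bibitem{Fri} K. Friedrichs, On certain inequalities and characteristic value problems for analytic functions and for functions of two variables, {\it Trans. Amer. Math. Soc.} 41 (1937), 321--364.

\bibitem{GGS} F. Gazzola, H.-C. Grunau and G. Sperone, A unified approach to the divergence equation and related functional inequalities, arXiv:2608.25861 (2026).

\bibitem{HHQ} M. Hinze, B. Hofmann and T. N. T. Quyen, A regularization approach for an inverse source problem in elliptic systems from single Cauchy data, arXiv:1703.09571 (2017).

\bibitem{HP} C. O. Horgan and L. E. Payne, On inequalities of Korn, Friedrichs and Babu\v{s}ka--Aziz, {\it Arch. Ration. Mech. Anal.} 82 (1983), 165--179.

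\bibitem{KV} R. V. Kohn and M. Vogelius, Relaxation of a variational method for impedance computed tomography, {\it Comm. Pure Appl. Math.} 40 (1987), 745--777.

\bibitem{Liu1} X. Liu, Verified two-sided bounds for the inf-sup constant of the divergence on planar polygons, arXiv:2611.31734 (2026).

\bibitem{Liu2} X. Liu, Verified two-sided bounds for the inf-sup constant of the divergence on rectangular polyhedra, arXiv:2611.36813 (2026).

\bibitem{Liu3} X. Liu, The inf-sup constant of the divergence on regular polygons, arXiv:2612.03840 (2026).

\bibitem{Sha} H. S. Shapiro, Some inequalities for analytic functions integrable over a plane domain, in: {\it Approximation and Function Spaces (Gda\'nsk, 1979)}, North-Holland, Amsterdam, 1981, 645--666.

\bibitem{Sto} G. Stoyan, Towards discrete Velte decompositions and narrow bounds for inf-sup constants, {\it Comput. Math. Appl.} 38 (1999), 243--261.

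\bibitem{Vel} W. Velte, On inequalities of Friedrichs and Babu\v{s}ka--Aziz in dimension three, {\it Z. Anal. Anwend.} 17 (1998), 843--857.

\bibitem{Whe} G. Wheeler, Rigidity and stability for the Bogovskii constant, arXiv:2609.13763 (2026).

\end{thebibliography}

\end{document}
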